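\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\title{The optimal exponent in the Ding--Seymour--Winkler theorem and polynomial bounds on distance domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We improve the exponent in the Ding--Seymour--Winkler bound on the transversal number of a hypergraph
from $2\lambda+1$ to the optimal value $\lambda$. By the same approach, we show that covering and packing of balls of equal radius
in graphs of bounded distance VC-dimension are polynomially related, and we determine the degree of the polynomial up to an additive constant.
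\end{abstract}

\section{Introduction}

This paper compares two basic parameters of a hypergraph, its transversal number and its packing number.
By a \emph{hypergraph} we mean a finite non-empty family $\HH$ of finite non-empty sets, whose elements are called \emph{points}.
The \emph{transversal number} $\tau(\HH)$ is the least number of points needed to meet all sets of $\HH$, and
the \emph{packing number} $\nu(\HH)$ is the largest number of pairwise disjoint sets of $\HH$.

Between the two lies their common fractional relaxation. A \emph{fractional packing} is a function $w:\HH\to\mathbb{R}_{\ge 0}$ such that
\begin{equation}\label{eq-pack}
\sum_{v\in\HH:\,x\in v} w(v)\le 1\quad\text{for every point $x$.}
\end{equation}
By linear programming duality, the largest total weight of a fractional packing is equal to the fractional transversal number $\tau^\star(\HH)$,
and we have $\nu(\HH)\le\tau^\star(\HH)\le\tau(\HH)$.

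No function of $\nu$ bounds $\tau$ in general: The edge sets of the $k$ spanning stars of the clique $K_k$ pairwise intersect,
but at least $k/2$ edges are needed to meet them all. Ding, Seymour and Winkler~\cite{dsw} proved that this example is the only obstruction.
Let $\lambda(\HH)$ be the largest $k\ge 2$ for which $\HH$ contains $k$ sets such that any two of them have a common point
belonging to none of the other $k-2$ (we put $\lambda(\HH)=2$ if there is no such $k$). Let $f(\lambda,\nu)$ be the supremum of $\tau(\HH)$
over all hypergraphs with $\lambda(\HH)\le\lambda$ and $\nu(\HH)\le\nu$. Their theorem states that
\begin{equation}\label{eq-dsw}
f(\lambda,\nu)\le 11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\lambda}^2,
\end{equation}
which for fixed $\lambda$ is a polynomial in $\nu$ of degree $2\lambda+1$. As far as we know, this degree has not been improved since 1994.

\begin{problem}\label{prob-dsw}
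For fixed $\lambda$, what is the exponent of $\nu$ in $f(\lambda,\nu)$?
\end{problem}

A lower bound comes from the well-known fact that (\ref{eq-dsw}) implies Ramsey's theorem. We write $R(s,k)$ for the Ramsey numbers.

\begin{observation}\label{obs-ramsey}
For all $\lambda\ge 2$ and $\nu\ge 1$, we have $f(\lambda,\nu)\ge \tfrac12\bigl(R(\lambda+1,\nu+1)-1\bigr)$.
\end{observation}
\begin{proof}
Take a $K_{\lambda+1}$-free graph $F$ with $R(\lambda+1,\nu+1)-1$ vertices and with $\alpha(F)\le\nu$.
For each vertex $v$ of $F$, form the set consisting of $v$ and the edges incident with $v$. Two of these sets intersect exactly when the vertices are adjacent,
and so the resulting hypergraph $\HH$ satisfies $\lambda(\HH)\le\lambda$ and $\nu(\HH)\le\nu$.
No point is in more than two sets, and thus $\tau(\HH)\ge |V(F)|/2$.
\end{proof}

Erd\H{o}s and Szekeres~\cite{es} proved that $R(\lambda+1,\nu+1)\le\binom{\lambda+\nu}{\lambda}$, and hence the upper bound (\ref{eq-dsw})
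exceeds the square of this lower bound. Our main result removes the square. All logarithms are natural unless a base is shown.

\begin{theorem}\label{thm-main}
Let $\lambda\ge 2$ and $\nu\ge 1$ be integers.
\begin{itemize}
\item[(a)] If $\nu\ge 2$, then $f(\lambda,\nu)\le c_\lambda\,\nu^\lambda/(\log\nu)^{\lambda-2}$, where $c_\lambda$ depends only on $\lambda$.
\item[(b)] For an absolute constant $c$, we have $f(\lambda,\nu)\le c\lambda^3\binom{\lambda+\nu}{\lambda}\log\binom{\lambda+\nu}{\lambda}$.
\end{itemize}
\end{theorem}

Brada\v{c}~\cite{bradac} recently proved that $R(s,k)=\Omega\bigl(k^{s-1}/(\log k)^{2s-4}\bigr)$ for every fixed $s\ge 3$.
Together with Observation~\ref{obs-ramsey} and Theorem~\ref{thm-main}(a), this solves Problem~\ref{prob-dsw}.

\begin{corollary}\label{cor-exp}
For every fixed $\lambda\ge 2$,
$$\Omega\Bigl(\frac{\nu^\lambda}{(\log\nu)^{2\lambda-2}}\Bigr)\le f(\lambda,\nu)\le O\Bigl(\frac{\nu^\lambda}{(\log\nu)^{\lambda-2}}\Bigr),$$
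and in particular $f(\lambda,\nu)=\nu^{\lambda+o(1)}$.
\end{corollary}

One of the applications of (\ref{eq-dsw}) concerns domination in graphs. A \emph{ball} of radius $r\ge 0$ in a graph $G$ consists of the
vertices at distance at most $r$ from a given vertex. For the hypergraph of balls of radius $r$, the transversal number is
the \emph{distance-$r$ domination number} $\gamma_r(G)$ and the packing number is the \emph{$2r$-independence number} $\alpha_{2r}(G)$.

A set $X$ of points is \emph{shattered} by a hypergraph if every subset of $X$ is the intersection of $X$ with a set of the hypergraph,
and it is \emph{$2$-shattered} if this holds for the subsets of size two. The \emph{VC-dimension} is the largest size of a shattered set.
Following Bousquet and Thomass\'e~\cite{bt}, we define the \emph{distance VC-dimension} of $G$ as the largest size of a set shattered by the balls
(of all radii) of some induced subgraph of $G$. The \emph{distance $2$VC-dimension} is defined in the same way using $2$-shattered sets, and is at least as large.
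Both are bounded for graphs excluding a fixed minor and for graphs of bounded rank-width~\cite{bt}.
The following bounds are known:
\begin{itemize}
\item $\gamma_r=O(\alpha_{2r})$ in classes with bounded expansion~\cite{dvorak} or with bounded merge-width~\cite{dumas}, with a constant depending on $r$.
\item $\gamma_r=O(\alpha_{2r})$ in proper minor-closed classes, uniformly in $r$~\cite{balls}.
\item $\gamma_r=O\bigl(\alpha_{2r}^{2d+1}\bigr)$ for graphs of distance $2$VC-dimension $d$, uniformly in $r$~\cite{bt}.
\item $\gamma_r$ is bounded by a function of $\alpha_{2r}$ and $d$ for graphs of distance VC-dimension~$d$~\cite{bt}.
\end{itemize}
The third bound is a consequence of (\ref{eq-dsw}). The last one is not, since bounded distance VC-dimension does not bound $\lambda$.
Bousquet and Thomass\'e point out that their function is exponential, in contrast to the polynomial one for the $2$VC-dimension,
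which leaves the following question.

\begin{problem}\label{prob-bt}
Is $\gamma_r$ bounded by a polynomial in $\alpha_{2r}$ for graphs of bounded distance VC-dimension? If so, of what degree?
\end{problem}

We show that it is, and also that the degree for the $2$VC-dimension need not depend on $d$ at all.

\begin{theorem}\label{thm-balls}
Let $d$ and $r$ be positive integers, let $G$ be a graph, and let $\alpha=\alpha_{2r}(G)$.
\begin{itemize}
\item[(a)] If $G$ has distance VC-dimension at most $d$, then $\gamma_r(G)\le cd^3(40\alpha)^{d+1}\log(2\alpha)$ for an absolute constant $c$.
\item[(b)] If $G$ has distance $2$VC-dimension at most $d$, then $\gamma_r(G)\le c_d\,\alpha^2\log(2\alpha)$, where $c_d$ depends only on $d$.
\end{itemize}
\end{theorem}

Neither exponent can be lowered by much.

\begin{theorem}\label{thm-lower}
For every integer $d\ge 5$, each of the following is satisfied by graphs $G$ with arbitrarily large $\alpha_2(G)$:
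\begin{itemize}
\item[(a)] $G$ has distance VC-dimension at most $d$ and $\gamma_1(G)\ge\alpha_2(G)^{d-3}$.
\item[(b)] $G$ has distance $2$VC-dimension at most $d$ and $\gamma_1(G)\ge\alpha_2(G)^{2-4/d}$.
\end{itemize}
\end{theorem}

We will also see that the exponential dependence on $d$ in Theorem~\ref{thm-balls}(a) is necessary even when $\alpha=1$.

Our starting point is an idea that Bonamy, Dvo\v{r}\'ak, Michel and Mik\v{s}an\'{\i}k~\cite{bdmm} used to characterize the sparse monotone
classes with $\gamma_1=O(\alpha_2)$. They take a large family of neighborhoods with bounded overlap. Its intersection graph has small independence number,
so Tur\'an's theorem gives many edges inside \emph{every} large subfamily, while a single point accounts for only a few edges.
Comparing the two counts, they give private points to enough edges to build a subdivision.
We make this comparison for a fractional packing, and we do it inside the common neighborhood of a partially constructed clique.
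Only the edges of that one clique then need private points. The square would reappear if we first secured private points for all pairs
in a subfamily of Ramsey size and looked for the clique afterwards. The passage from $\tau$ to $\tau^\star$ through
$\varepsilon$-nets is as in~\cite{dsw}.

Some gaps remain. For the fractional transversal number we obtain $\tau^\star=O_\lambda\bigl(\nu^\lambda/(\log\nu)^{\lambda-1}\bigr)$,
which is the order of the upper bound on $R(\lambda+1,\nu+1)$ due to Ajtai, Koml\'os and Szemer\'edi~\cite{aks}.
We do not know whether the additional logarithm in Theorem~\ref{thm-main}(a) is needed. We also do not determine the growth of $f(\lambda,\nu)$
for fixed $\nu$, and in Problem~\ref{prob-bt} we only place the optimal exponent between $d-3$ and $d+1$.

After recalling three standard tools, we prove Theorem~\ref{thm-main} in Section~\ref{sec-main},
Theorem~\ref{thm-balls} in Section~\ref{sec-balls}, and Theorem~\ref{thm-lower} in Section~\ref{sec-lower}.

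\section{Preliminaries}

In all our upper bounds it suffices to bound $\tau^\star$, by the following form of the $\varepsilon$-net theorem~\cite{hw,behw} (see also~\cite{dsw}).

\begin{lemma}\label{lemma-net}
There is an absolute constant $c_1$ such that for every $d\ge 1$, every hypergraph $\HH$ of VC-dimension at most $d$ satisfies
$\tau(\HH)\le c_1d\,\tau^\star(\HH)\log(2\tau^\star(\HH))$.
\end{lemma}

The \emph{intersection graph} $\Gamma$ of a hypergraph $\HH$ has vertex set $\HH$, with distinct sets adjacent when they intersect;
thus $\alpha(\Gamma)=\nu(\HH)$. For each ordered pair $(u,v)$ of adjacent sets we are going to fix a point $x(u,v)\in u\cap v$, the \emph{witness} of the pair.

Let $w$ be a fractional packing. Note that $w(v)\le 1$ for every $v\in\HH$. The \emph{weight} of a tuple of sets is the product of their weights,
and the weight $w(U)$ of a collection $U$ of sets or tuples is the sum of the weights of its members.
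For a graph $F$ with vertex set $U\subseteq\HH$, we write $\deg_F(v)=w(N_F(v))$, and we define the \emph{average degree} of $F$ as
$$\frac{1}{w(U)}\sum_{v\in U}w(v)\deg_F(v).$$
Tur\'an's theorem and its usual probabilistic proof carry over to this setting.

\begin{lemma}\label{lemma-turan}
With respect to a fractional packing $w$ of total weight $W>0$, the intersection graph $\Gamma$ of $\HH$ has average degree $D\ge W/\nu(\HH)-1$.
\end{lemma}
\begin{proof}
Discard the sets of weight zero, and give each remaining set $v$ an independent exponential random variable of rate $w(v)$.
The sets whose variable is smaller than those of all their neighbors are pairwise disjoint. Taking the expectation and using convexity, we get
$$\nu(\HH)\ge\sum_v\frac{w(v)}{w(v)+\deg_\Gamma(v)}\ge\sum_v\frac{w(v)}{1+\deg_\Gamma(v)}\ge\frac{W}{1+D}.$$
\end{proof}

Finally, we need the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{aks} on (unweighted) triangle-free graphs.

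\begin{lemma}\label{lemma-aks}
There is a constant $0<c_0\le 1$ such that for every real $\Delta\ge 2$, every triangle-free graph with $n$ vertices and maximum degree at most $\Delta$
has an independent set of size at least $c_0n\tfrac{\log\Delta}{\Delta}$.
\end{lemma}

\section{Hypergraphs without large clean cliques}\label{sec-main}

Throughout this section, $\HH$ is a hypergraph with $\lambda(\HH)\le\lambda$ and $\nu(\HH)\le\nu$, and the witnesses are chosen arbitrarily subject to $x(u,v)=x(v,u)$.
A clique of the intersection graph $\Gamma$ is \emph{clean} if none of its members contains the witness of two other members.
By the definition of $\lambda(\HH)$, no clique of size $\lambda+1$ is clean.

It follows that the cliques of size $\lambda+1$ cannot weigh much more than those of size $\lambda$.
Since every common neighborhood has independence number at most $\nu$, this inequality propagates down to cliques of size one.

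\begin{lemma}\label{lemma-count}
If $\nu\ge 2$, then $\tau^\star(\HH)\le 2\lambda^3\nu\rho^{\lambda-1}$, where $\rho=\tfrac{32\nu}{c_0\log\nu}$.
\end{lemma}
\begin{proof}
Fix a fractional packing $w$ of total weight $\tau^\star(\HH)$. A \emph{$j$-clique} is an ordered $j$-tuple of distinct pairwise intersecting sets.
Let $k_j$ be the total weight of all $j$-cliques, so that $k_0=1$ and $k_1=\tau^\star(\HH)$.
Let $\beta_{\lambda+1}=\lambda^3$, and let $\beta_j=2\lambda^3\nu\rho^{\lambda-j}$ for $1\le j\le\lambda$. We show by downward induction that
\begin{equation}\label{eq-ratio}
k_j\le\beta_jk_{j-1}\quad\text{for $j=\lambda+1,\ldots,1$.}
\end{equation}
The case $j=1$ is the claim of the lemma.

Every $(\lambda+1)$-clique arises from a $\lambda$-clique by selecting one of its $\binom{\lambda}{2}$ witnesses and inserting a set containing this witness
at one of $\lambda+1$ positions. By (\ref{eq-pack}), the sets containing a given witness have total weight at most one.
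Hence $k_{\lambda+1}\le(\lambda+1)\binom{\lambda}{2}k_\lambda\le\lambda^3k_\lambda$.

Now let $1\le j\le\lambda$ and $0<p\le 1$. For a $(j-1)$-clique $Q$, select each common neighbor $v$ of the members of $Q$ independently with probability $pw(v)$
(when $Q$ is empty, all sets are common neighbors). Let $\Gamma_Q$ be the subgraph of $\Gamma$ induced by the selected sets,
and let $n_Q$, $m_Q$ and $t_Q$ be its expected numbers of vertices, edges and triangles. Summing over all $(j-1)$-cliques, we have
\begin{equation}\label{eq-sums}
\sum_Q w(Q)n_Q=pk_j,\quad \sum_Q w(Q)m_Q=\frac{p^2k_{j+1}}{2},\quad \sum_Q w(Q)t_Q=\frac{p^3k_{j+2}}{6}.
\end{equation}

Suppose first that $j=\lambda$, and take $p=\lambda^{-3}$. Deleting one end of each edge of $\Gamma_Q$ leaves an independent set, and so $\nu\ge n_Q-m_Q$.
By (\ref{eq-sums}),
$$\nu k_{\lambda-1}\ge pk_\lambda-\frac{p^2k_{\lambda+1}}{2}\ge\frac{k_\lambda}{2\lambda^3},$$
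which is (\ref{eq-ratio}) for $j=\lambda$.

Suppose next that $j<\lambda$. Let $\Delta=2\nu^{1/4}$ and take $p=\tfrac{\Delta}{4\beta_{j+1}}\le 1$.
Delete from $\Gamma_Q$ all vertices with more than $\Delta$ neighbors and one vertex of each triangle. Applying Lemma~\ref{lemma-aks} to the rest
and taking the expectation, we get $\nu\ge c_0\tfrac{\log\Delta}{\Delta}(n_Q-2m_Q/\Delta-t_Q)$. By (\ref{eq-sums}),
$$\nu k_{j-1}\ge c_0\frac{\log\Delta}{\Delta}\cdot p\Bigl(k_j-\frac{pk_{j+1}}{\Delta}-p^2k_{j+2}\Bigr).$$
Note that $\beta_{j+1}/\beta_{j+2}\ge\min(2\nu,\rho)\ge\sqrt{\nu}$. Hence the induction hypothesis gives
$$\frac{pk_{j+1}}{\Delta}\le\frac{k_j}{4}\quad\text{and}\quad p^2k_{j+2}\le\frac{\Delta^2\beta_{j+2}}{16\beta_{j+1}}k_j\le\frac{k_j}{4}.$$
Therefore
$$\nu k_{j-1}\ge\frac{c_0\log\Delta}{8\beta_{j+1}}k_j\ge\frac{c_0\log\nu}{32\beta_{j+1}}k_j,$$
that is, $k_j\le\rho\beta_{j+1}k_{j-1}=\beta_jk_{j-1}$.
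\end{proof}

This bound is poor when $\lambda$ is large. For that range, we build a clean clique one set at a time, following the recursion of Erd\H{o}s and Szekeres~\cite{es}.
Each chosen set forbids the pairs that form an unclean triangle with it, and we must prevent the forbidden pairs from concentrating in the part of the hypergraph
that we visit later. We achieve this by lowering the weights of the sets involved in many of them.

Let $U\subseteq\HH$, let $w:U\to\mathbb{R}_{>0}$, and let $L>0$. A graph $J$ with vertex set $U$ is \emph{$L$-sparse for $w$} if
$$2\sum_{uv\in E(J)}y(u)y(v)\le L\sum_{u\in U}\frac{y(u)^2}{w(u)}\quad\text{for every $y:U\to\mathbb{R}_{\ge 0}$.}$$
This property passes to induced subgraphs. Taking $y=w$ shows that such a graph has average degree at most $L$.

\begin{lemma}\label{lemma-es}
Let $L>3$, let $\theta=1-3/L$, and for integers $a,b\ge 0$ let
$$t(a,b)=(L+1)\Bigl(\theta^{-a}\binom{a+b}{a}-1\Bigr).$$
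Suppose that $U\subseteq\HH$ contains no $b+1$ pairwise disjoint sets, that $w:U\to\mathbb{R}_{>0}$ is a fractional packing with $w(U)>t(a,b)$,
and that $J$ is a graph on $U$ which is $L$-sparse for $w$. Then $U$ contains a clean clique of size $a+1$ which is independent in $J$.
\end{lemma}
\begin{proof}
We use induction on $a+b$. Since $t(a,b)\ge 0$, the family $U$ is non-empty, and so $b\ge 1$. If $a=0$, any single set will do. Hence assume that $a\ge 1$.

If for some $g\in U$, the sets of $U$ disjoint from $g$ have total weight more than $t(a,b-1)$, we apply the induction hypothesis to them.
We can therefore assume that this is not the case, and so the average degree $D$ of $F=\Gamma[U]$ satisfies
\begin{equation}\label{eq-avg}
D>t(a,b)-t(a,b-1)-1=(L+1)\theta^{-a}\binom{a+b-1}{a-1}-1.
\end{equation}

For $g\in U$, let $U_g=N_F(g)\setminus N_J(g)$. Let $J_g$ be the graph on $U_g$ in which $u$ and $v$ are adjacent if $\{g,u,v\}$ is a triangle of $\Gamma$ that is not clean.
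For $u\in U_g$, put
$$\delta_g(u)=w(N_{J_g}(u))\quad\text{and}\quad w_g(u)=\frac{L}{L+\delta_g(u)}\,w(u).$$
Since $w_g\le w$, the function $w_g$ is a fractional packing. We claim that the graph $J'_g=J[U_g]\cup J_g$ is $L$-sparse for $w_g$.
Indeed, for any $y:U_g\to\mathbb{R}_{\ge 0}$, we can use the sparsity of $J$ for the edges of $J[U_g]$ and the inequality
$2y(u)y(v)\le y(u)^2\tfrac{w(v)}{w(u)}+y(v)^2\tfrac{w(u)}{w(v)}$ for the edges of $J_g$, and we obtain
$$2\sum_{uv\in E(J'_g)}y(u)y(v)\le\sum_{u\in U_g}(L+\delta_g(u))\frac{y(u)^2}{w(u)}=L\sum_{u\in U_g}\frac{y(u)^2}{w_g(u)}.$$

It remains to choose $g$ so that little weight is lost. Let $z(g)=\sum_{u\in U_g}w(u)\delta_g(u)$. Since $\tfrac{L}{L+\delta}\ge 1-\tfrac{\delta}{L}$ for $\delta\ge 0$, we have
\begin{equation}\label{eq-loss}
w_g(U_g)\ge\deg_F(g)-\deg_J(g)-z(g)/L,
\end{equation}
where the degrees are taken with respect to $w$. The sum $\sum_{g\in U}w(g)z(g)$ is at most the total weight of the ordered unclean triangles in $U$.
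Each of them arises from an ordered pair of adjacent sets by inserting a set containing their witness at one of three positions.
By (\ref{eq-pack}), the sum is thus at most $3Dw(U)$. Averaging (\ref{eq-loss}) with weights $w(g)/w(U)$ and using (\ref{eq-avg}), we find $g\in U$ such that
$$w_g(U_g)\ge D-L-\frac{3D}{L}=\theta D-L>t(a-1,b).$$
By the induction hypothesis, $U_g$ contains a clean clique $K$ of size $a$ which is independent in $J'_g$.
The clique $K\cup\{g\}$ is independent in $J$ by the definition of $U_g$, and it is clean since $K$ is independent in $J_g$.
\end{proof}

The two lemmas give the two parts of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The VC-dimension of $\HH$ is less than $\binom{\lambda+1}{2}$. Otherwise, we could identify the points of a shattered set with the edges of $K_{\lambda+1}$,
and the sets of $\HH$ cutting out the $\lambda+1$ spanning stars would show that $\lambda(\HH)>\lambda$. Hence Lemma~\ref{lemma-net} gives
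\begin{equation}\label{eq-round}
\tau(\HH)\le c_1\lambda^2\tau^\star(\HH)\log(2\tau^\star(\HH)).
\end{equation}
Part (a) follows from (\ref{eq-round}) and Lemma~\ref{lemma-count}.

For part (b), apply Lemma~\ref{lemma-es} to the support of an optimal fractional packing, with $a=\lambda$, $b=\nu$, $L=3\lambda+3$, and $J$ edgeless.
We have $\theta^{-\lambda}=(1+1/\lambda)^\lambda<e$. As there is no clean clique of size $\lambda+1$, we conclude that
$$\tau^\star(\HH)\le t(\lambda,\nu)\le e(3\lambda+4)\binom{\lambda+\nu}{\lambda}\le 14\lambda\binom{\lambda+\nu}{\lambda}.$$
Since $\binom{\lambda+\nu}{\lambda}>\lambda$, the claim follows from (\ref{eq-round}).
\end{proof}

\section{Graphs without large shattered sets}\label{sec-balls}

Our construction of a shattered set of size $s$ uses about $2^s$ balls. Finding a clean clique of that size would make the degree of the polynomial exponential in $s$,
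so we look for an unbalanced biclique instead.

In this section the witnesses need not be symmetric. Pairwise distinct sets $a_1,\ldots,a_s,b_1,\ldots,b_m$ of a hypergraph form a \emph{clean $(s,m)$-biclique}
if for all $i$ and $j$, the sets $a_i$ and $b_j$ intersect and $x(a_i,b_j)$ belongs to none of the other $s+m-2$ sets. Its \emph{edges} are the pairs $a_ib_j$.
This notion is close to the proper interference matrices of~\cite{bt}. We find clean bicliques by adding the constraint (\ref{eq-pack})
to the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}.

\begin{lemma}\label{lemma-biclique}
Let $s\ge 2$ and $m\ge 1$ be integers, let $w$ be a fractional packing of total weight $W>0$, and let $F$ be a spanning subgraph of the intersection graph
with average degree $D\ge s^2$. If
$$W\Bigl(\frac{D-s^2}{W}\Bigr)^s\ge sm^2,$$
then there is a clean $(s,m)$-biclique with all edges in $F$.
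\end{lemma}
\begin{proof}
Call a tuple $(b,a_1,\ldots,a_s)$ a \emph{clean star} of $F$ if $a_1,\ldots,a_s\in N_F(b)$ and $x(a_i,b)\notin a_k$ whenever $i\ne k$.
The sets of a clean star are necessarily distinct. For fixed $b$, $i$ and $k\ne i$, the $s$-tuples of neighbors of $b$ with $x(a_i,b)\in a_k$
have total weight at most $\deg_F(b)^{s-1}$, by (\ref{eq-pack}). Hence the $s$-tuples completing $b$ to a clean star have total weight at least
$$\max\bigl(0,\deg_F(b)^s-s^2\deg_F(b)^{s-1}\bigr)\ge\max\bigl(0,\deg_F(b)-s^2\bigr)^s.$$
By convexity, the clean stars have total weight at least $W(D-s^2)^s$. All $s$-tuples of sets have total weight $W^s$, and so we can fix $a_1,\ldots,a_s$
such that the family $Y$ of the sets $b$ completing them to a clean star satisfies $w(Y)\ge sm^2$.

Choose $b_1,\ldots,b_m\in Y$ independently, with probabilities proportional to $w$. For $j\ne l$, the probability that $x(a_i,b_j)\in b_l$ is at most $1/w(Y)$ by (\ref{eq-pack}).
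There are fewer than $sm^2$ such events, and so with positive probability none of them occurs. In that case the sets $b_j$ are distinct and the biclique is clean.
\end{proof}

For the rest of the section, $\HH$ is the hypergraph of balls of radius $r\ge 1$ in a graph $G$, and $\dist$ is the distance in $G$.
We fix a center for each ball and use the same letter for the ball and its center. For distinct intersecting balls $u$ and $v$ with $\ell=\dist(u,v)\le 2r$,
we fix a shortest path $P(u,v)$ from $u$ to $v$, and we let $x(u,v)$ be its vertex at distance $\lfloor\ell/2\rfloor$ from $u$.
The \emph{type} of the edge $uv$ of the intersection graph is $\min(2r-\ell,4)$, so there are five types.

As in~\cite{bt}, we obtain a shattered set in a subgraph induced by a selection of shortest paths. The splitting of the paths into halves goes back to
Chepoi, Estellon and Vax\`es~\cite{cev}.

\begin{lemma}\label{lemma-shatter}
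Let $s\ge 2$. If $\HH$ has a clean $(s,2^s-1)$-biclique whose edges all have the same type, then $G$ has distance VC-dimension at least $s$.
\end{lemma}
\begin{proof}
Let $A=\{a_1,\ldots,a_s\}$ be the first side of the biclique, and denote the members of the second side by $b_S$, where $S$ ranges over the non-empty subsets of $\{1,\ldots,s\}$.
Call the path $P(a_i,b_S)$ \emph{selected} if $i\in S$, and let $G'$ be the subgraph of $G$ induced by the vertices of the selected paths.
We show that for each $S$, some ball of $G'$ centered at $b_S$ meets $A$ exactly in $\{a_i:i\in S\}$. Since the ball of radius zero at $b_S$ misses $A$, it follows that $A$ is shattered.

Suppose first that the type is at most three. Then all the distances $\dist(a_i,b_S)$ have the same value $\ell\le 2r$.
Consequently, on any path of length $\ell$ from $A$ to the second side, the vertex reached after $h$ steps is at distance exactly $h$ from $A$ in $G$.
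Consider a path from $a_i$ to $b_S$ in $G'$ of length at most $\ell$, and hence exactly $\ell$, and let $y$ be its vertex reached after $\lfloor\ell/2\rfloor$ steps.
The vertex $y$ lies on a selected path $P(a_k,b_T)$, and its distance from $A$ forces $y=x(a_k,b_T)$.
But $y$ is within distance $r$ of both $a_i$ and $b_S$. As the biclique is clean, we get $k=i$ and $T=S$, and so $i\in S$.
Thus the ball of radius $\ell$ at $b_S$ in $G'$ is as required.

Suppose now that the type is four, so that all selected paths have length at most $2r-4$. Split each selected path $P(a,b)$ into its \emph{$a$-half},
running from $a$ to $x(a,b)$ inclusively, and its \emph{$b$-half}, formed by the remaining vertices.
Let $y$ be in the $z$-half of a selected path $P$ with witness $x$, and let $z'\ne z$ be another member of the biclique. If $z'$ is the other end of $P$, then
$\dist(z',y)\ge\dist(z,y)$. Otherwise $\dist(z',x)\ge r+1$ by cleanness, while $\dist(z,y)+\dist(y,x)\le r-2$, and thus
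\begin{equation}\label{eq-far}
\dist(z',y)\ge\dist(z,y)+3.
\end{equation}
In particular, no member of the biclique is closer to $y$ than $z$ is.

Assume in addition that $y$ is equal or adjacent to a vertex $y'$ in the $z'$-half of a selected path $P'$. Then
$$\dist(z',y)\le\dist(z',y')+1\le\dist(z,y')+1\le\dist(z,y)+2.$$
Hence (\ref{eq-far}) fails and $z'$ is an end of $P$. By symmetry $z$ is an end of $P'$, and so $P=P'$.
Since $P$ is a shortest path, $y$ and $y'$ are consecutive on it, and one of them is its witness.
Let $V_z$ be the union of all $z$-halves. We have shown that the sets $V_z$ partition $V(G')$, and that every edge of $G'$ between distinct sets $V_z$ and $V_{z'}$
is incident with the witness of a selected path with ends $z$ and $z'$.

Consider a path $Q$ from $a_i$ to $b_S$ in $G'$, where $i\notin S$. The sets $V_z$ visited by $Q$ describe a walk from $a_i$ to $b_S$ in the bipartite graph
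formed by the pairs of ends of the selected paths. This walk contains a path from $a_i$ to $b_S$, which has length at least three,
and so its second edge $b_Ta_k$ satisfies $T\ne S$ and $k\ne i$. Hence $Q$ passes through $x(a_k,b_T)$, which is at distance more than $r$ from both $a_i$ and $b_S$.
Therefore $Q$ is longer than $2r$, and the ball of radius $2r$ at $b_S$ in $G'$ is as required.
\end{proof}

The first part of Theorem~\ref{thm-balls} is now immediate. For the second part, we find a subdivided clique by dependent random choice,
as was done by Alon, Krivelevich and Sudakov~\cite{drc}.

\begin{proof}[Proof of Theorem~\ref{thm-balls}]
In both parts $G$ has distance VC-dimension at most $d$, and so $\HH$ has VC-dimension at most $d$. Let $s=d+1$ and $m=2^s-1$.
By Lemma~\ref{lemma-shatter}, no clean $(s,m)$-biclique has all edges of the same type.
Fix a fractional packing $w$ of total weight $W=\tau^\star(\HH)$. By Lemma~\ref{lemma-net}, it suffices to show that $W\le s(40\alpha)^s$ in part (a) and that $W=O_d(\alpha^2)$ in part (b).
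By Lemma~\ref{lemma-turan}, the edges of one of the five types form a spanning subgraph $F$ of the intersection graph with average degree
$$D\ge\frac{W}{5\alpha}-\frac15.$$

(a) Suppose that $W>s(40\alpha)^s$. Then $\tfrac{W}{10\alpha}\ge s^2+1$, and so $D-s^2\ge\tfrac{W}{10\alpha}$. It follows that
$W\bigl(\tfrac{D-s^2}{W}\bigr)^s\ge s4^s\ge sm^2$, and Lemma~\ref{lemma-biclique} gives a contradiction.

(b) By Ramsey's theorem, there is $n$ depending only on $d$ such that every coloring of the triples of $\{1,\ldots,n\}$ by $6^3$ colors has a monochromatic subset of size $3m$.
Let $K=n^5$, and suppose that $W>200K^2\alpha^2$. Then $\tfrac{W}{10\alpha}\le D\le W$.

For balls $a$ and $a'$, let $Y(a,a')$ consist of the balls $b$ such that $(b,a,a')$ is a clean star of $F$, as defined in the proof of Lemma~\ref{lemma-biclique}.
The pair $(a,a')$ is \emph{rich} if $w(Y(a,a'))\ge K$; this implies that $a\ne a'$. For a ball $z$, let $q(z)$ be the weight of the ordered pairs of members of $N_F(z)$ that are not rich.
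The pairs of members of $N_F(z)$ that do not form a clean star with $z$ have weight at most $2\deg_F(z)$ by (\ref{eq-pack}), and hence
$\sum_z w(z)q(z)\le KW^2+2WD\le(K+2)W^2$. Therefore
$$\sum_z w(z)\bigl(n^2q(z)+K^2\bigr)\le 2K^2W^2<WD^2\le\sum_z w(z)\deg_F(z)^2,$$
and we can fix $z$ with $\deg_F(z)>K$ and $q(z)<\deg_F(z)^2/n^2$.

Choose $a_1,\ldots,a_n\in N_F(z)$ independently. Then, for all $i<j$ such that $(a_i,a_j)$ is rich, independently choose $b_{ij}\in Y(a_i,a_j)$.
All choices are made with probabilities proportional to $w$. The probability that some pair $(a_i,a_j)$ with $i<j$ is not rich is less than $1/2$.
For $i<j$ and any $k$ (possibly equal to $i$ or $j$), consider the events that $b_{ij}$ and $x(a_k,b_{ij})$ are defined and this witness belongs to
\begin{itemize}
\item $a_l$, for a given $l\notin\{i,j,k\}$, or
\item $b_{i'j'}$, for a given pair $(i',j')\ne(i,j)$.
\end{itemize}
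The ball $a_l$ is independent of $(a_i,a_j,a_k,b_{ij})$, and $b_{i'j'}$ is independent of $b_{ij}$ once $a_1,\ldots,a_n$ are fixed.
By (\ref{eq-pack}), each of these events thus has probability at most $1/K$. There are at most $n^5/2$ of them.
We can therefore fix a choice for which all the pairs are rich and none of the events occurs.
The chosen balls are then pairwise distinct, since $b_{ij}$ differs from $a_i$ and $a_j$ and contains the witness $x(a_i,b_{ij})$, which all the remaining chosen balls avoid.

Color each triple $i<j<k$ by the types of $a_ib_{jk}$, $a_jb_{ik}$ and $a_kb_{ij}$ in this order, using a sixth value for disjoint balls.
Let $X$ be a monochromatic set of size $3m$, split into consecutive blocks $X_1$, $X_2$ and $X_3$ of size $m\ge s$.
Suppose that the $h$-th entry of its color is one of the five types. Then $s$ of the balls $a_k$ with $k\in X_h$, together with $m$ of the balls $b_{ij}$
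having one index in each of the other two blocks, form a clean $(s,m)$-biclique with all edges of this type, which is impossible.
Hence $\dist(a_k,b_{ij})>2r$ for all distinct $i,j,k\in X$ with $i<j$. The balls of radius $2r$ centered at the vertices $b_{ij}$ then $2$-shatter the set $\{a_k:k\in X\}$
of size $3m>d$. This contradiction shows that $W\le 200K^2\alpha^2$.
\end{proof}

\section{Split graphs with large domination number}\label{sec-lower}

It remains to construct the examples for Theorem~\ref{thm-lower}. They are a variant of the cascades of~\cite{bdmm}, with a clique in place of the added dominating vertices.
For a graph $F$, let $F^+$ be the graph on $V(F)\cup E(F)$ in which $E(F)$ is a clique, $V(F)$ is an independent set, and each edge of $F$ is adjacent to exactly its two ends in $V(F)$.
No vertex of $F^+$ dominates more than two vertices of $V(F)$. Moreover, a $2$-independent set in $F^+$ consists of an independent set of $F$ and at most one element of $E(F)$. Hence
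\begin{equation}\label{eq-split}
\gamma_1(F^+)\ge |V(F)|/2\quad\text{and}\quad\alpha_2(F^+)\le\alpha(F)+1.
\end{equation}
The balls in these graphs are easy to describe.

\begin{lemma}\label{lemma-traces}
Let $G'$ be an induced subgraph of $F^+$, and let $X$ be a set of size $k\ge 4$ which is $2$-shattered by the balls of $G'$. Then $X\subseteq V(F)$.
Moreover, $F$ has a subgraph $F'$ such that for every ball $B$ of $G'$ with $2\le|B\cap X|<k$, the set $B\cap X$ is an edge of $F$ or is equal to $N_{F'}[v]\cap X$ for some $v\in V(F')$.
\end{lemma}
\begin{proof}
Write $V(G')=V'\cup E'$ with $V'\subseteq V(F)$ and $E'\subseteq E(F)$. Let $F'$ consist of $V'$ and the edges of $E'$ with both ends in $V'$.
Every ball of $G'$ with at least two vertices is one of the following:
\begin{itemize}
\item a \emph{star}, formed by a vertex $v\in V'$ and the edges of $E'$ incident with $v$,
\item the set $E'\cup(e\cap V')$ for some $e\in E'$,
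\item the set $E'\cup N_{F'}[v]$ for some $v\in V'$, or
\item the whole component of $G'$ containing $E'$.
\end{itemize}
Suppose that there is $e\in X\cap E'$. Each pair in $X\setminus\{e\}$ is cut out by a ball missing $e$, which must be a star. So $X$ has at most one element in $V'$
and at least three in $E'$. But then every pair in $X$ is cut out by a star, although $e$ lies in at most two stars and in $k-1\ge 3$ pairs.
Therefore $X\subseteq V'$. The component containing $E'$ contains all of $X$, and the second claim follows from the list.
\end{proof}

We take $F$ to be a random graph from which the small dense subgraphs have been removed, as in Erd\H{o}s's deletion method.

\begin{lemma}\label{lemma-random}
Let $\beta\ge 1$, and let $\FF$ be a finite family of graphs such that every $M\in\FF$ satisfies $|E(M)|>\beta(|V(M)|-1)$.
There are arbitrarily large graphs $F$ with no subgraph isomorphic to a member of $\FF$ such that $\gamma_1(F^+)\ge\alpha_2(F^+)^\beta$.
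\end{lemma}
\begin{proof}
Choose $\beta'>\beta$ for which the assumption still holds, and consider the random graph $G(n,p)$ with $p=n^{-1/\beta'}$.
The expected number of copies of $M\in\FF$ is at most $n^{|V(M)|}p^{|E(M)|}=o(n)$. With probability tending to one, there are thus at most $n/2$ copies in total,
and the independence number is $O(n^{1/\beta'}\log n)$. Delete one vertex from each copy. For large $n$, the resulting graph $F$ satisfies
$|V(F)|\ge n/2\ge 2(\alpha(F)+1)^\beta$, and we apply (\ref{eq-split}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $k=d+1\ge 6$.

(a) Suppose that a set $X$ of size $k$ is shattered in an induced subgraph of $F^+$. It has $k+N$ subsets of size $k-1$, $k-2$ or $k-3$, where $N=\binom{k+1}{3}$.
These subsets have at least three elements, so by Lemma~\ref{lemma-traces} they are of the form $N_{F'}[v]\cap X$, for distinct vertices $v$.
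At least $N$ of these vertices lie outside $X$. Hence $F$ contains a bipartite graph with parts of sizes $k$ and $N$ in which all vertices of the second part have degree $k-3$.
Let $\FF$ be the family of such bipartite graphs. Since $k(k+1)>6(k-4)$, we have $N>(k-4)(k-1)$, or equivalently $(k-3)N>(k-4)(N+k-1)$.
Thus Lemma~\ref{lemma-random} applies with $\beta=k-4=d-3$.

(b) Suppose that a set $X$ of size $k$ is $2$-shattered in an induced subgraph of $F^+$. By Lemma~\ref{lemma-traces}, each pair in $X$ is an edge of $F$
or has a common neighbor outside $X$, and these neighbors can be chosen distinct for distinct pairs. So $F$ contains a graph obtained from $K_k$ by subdividing $t$ of its edges once,
for some $0\le t\le\binom{k}{2}$. Let $\FF$ be the family of these graphs. Since
$$\frac{\binom{k}{2}+t}{k-1+t}\ge\frac{2k}{k+2}=2-\frac{4}{d+3},$$
Lemma~\ref{lemma-random} applies with $\beta=2-4/d$.

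In both cases we take $G=F^+$ for the graphs $F$ given by Lemma~\ref{lemma-random}. Their domination numbers are unbounded by (\ref{eq-split}),
and hence so are their $2$-independence numbers by Theorem~\ref{thm-balls}.
\end{proof}

Finally, consider $G=K_n^+$, for which $\alpha_2(G)=1$ and $\gamma_1(G)\ge n/2$. Every induced subgraph of $G$ has at most $n^2$ vertices and its components have diameter at most three,
so it has at most $4n^2$ distinct balls. Thus $G$ has distance VC-dimension at most $2\log_2n+2$, and the bound in Theorem~\ref{thm-balls}(a) must be exponential in $d$ even for $\alpha=1$.

\end{document}
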